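\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HS}{\sigma_{\mathrm{HS}}}

\title{The Hashin--Shtrikman bounds with four phases at high contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when a three dimensional composite of four isotropic conductors can attain the Hashin--Shtrikman bound. We give necessary conditions and sufficient conditions which differ only by an explicit factor in one volume fraction. The factor tends to one in the limit of high contrast, so the problem is solved in that limit. The proof rests on a sharp inequality for the smallest eigenvalue of a Hessian, valid in every dimension. Its planar case is a recent theorem of Guerra \cite{Gu}.
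\end{abstract}

\section{Introduction}
This paper concerns the attainability of the Hashin--Shtrikman bounds for composites with more than three phases.

Suppose that $N$ isotropic materials, with conductivities $\sigma_1<\dots<\sigma_N$, are mixed periodically in $\R^n$ with volume fractions $m_1,\dots,m_N$. Hashin and Shtrikman \cite{HS} showed in 1962 that an isotropic mixture has effective conductivity at least $\HS$, where
\begin{equation*}\tag{HS}
\frac{1}{\HS+(n-1)\sigma_1}=\sum_{i=1}^N\frac{m_i}{\sigma_i+(n-1)\sigma_1}.
\end{equation*}
If the phases are listed in decreasing order instead, the same formula gives an upper bound. For two phases, both bounds are attained by assemblages of coated spheres. For three or more they cannot always be attained, since $\HS$ continues to depend on $\sigma_1$ as $m_1\to0$. To decide for which data they are attained is a classical problem; see the book of Milton \cite{MiB} for background.

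Milton \cite{Mi} proved that the bound is attained whenever $\HS$ lies between $\sigma_1$ and $\sigma_2$. For three phases in the plane, the constructions of Gibiansky and Sigmund \cite{GS} and of Albin, Cherkaev and Nesi \cite{ACN} go beyond this range, while the bound of Nesi \cite{Ne} improves on (HS) when $m_1$ is small. In any dimension, Liu \cite{L1,L2} related optimal composites to potentials whose Hessian is constant in every phase but the first. He constructed new optimal microstructures, and obtained a necessary condition from the fact that the determinant is a null Lagrangian. For four phases in three dimensions, however, the known necessary and sufficient conditions do not match, even at high contrast.

Our aim is to find the missing conditions. The difficult range is the one in which $\HS$ lies between $\sigma_2$ and $\sigma_3$. Our main result, Theorem \ref{main}, shows that in this range two further explicit inequalities must be added to Liu's. Conversely, if the inequalities still hold when $m_3$ is replaced by $m_3/(1-\eta)$, where
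\begin{equation}\label{eta}
\eta=\frac{3\sigma_1\,|\sigma_3-\sigma_2|}{(\sigma_2+2\sigma_1)\,|\sigma_3-\sigma_1|}\in(0,1),
\end{equation}
then the bound is attained. Now $\eta\to0$ as $\sigma_1\to0$ or $\sigma_1\to\infty$, so we obtain the exact answer in the limit of high contrast (Corollary \ref{limit}). Physically, this is the case of three ordinary conductors together with thin films of a very poor, or a very good, conductor. At a fixed contrast we do not remove the factor $1-\eta$. For five or more phases, or in dimensions above three, we prove only necessary conditions.

The new conditions come from a new quasiconcave function. For a symmetric $n\times n$ matrix $M$ with smallest eigenvalue $\lambda_1(M)$, set
\begin{equation}\label{G}
G(M)=\begin{cases}\min\{\lambda_1(M),\det M\}&\text{if }\lambda_1(M)\ge0,\\ \lambda_1(M)&\text{if }\lambda_1(M)\le0.\end{cases}
\end{equation}
Theorem \ref{qc} says that $G$ satisfies Jensen's inequality along periodic Hessians, and more generally along symmetrized gradients. This may be of interest apart from composites. When $n=2$, the function $X\mapsto 1+\tr X-4G(\frac{I+X}{2})$ agrees on symmetric matrices, up to a null Lagrangian, with a function of \v{S}ver\'ak \cite{Sv1} which is tied to Burkholder's functional and to the norm of the Beurling--Ahlfors transform \cite{BM}. Its quasiconvexity along Hessians was proved by Guerra \cite{Gu}. As far as we know, the result is new for $n\ge3$.

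To prove it, we test against the cofactor matrix of a convex function. Testing with solutions of the Monge--Amp\`ere equation is a familiar device; see, for example, Serre \cite{Se}. Here we solve a different degenerate equation, which bounds the cofactor matrix wherever the Hessian is invertible. We then extend this bound to the flat part of the solution by averaging its Legendre transform. The averaging step relies on Minkowski's determinant inequality, which Pass \cite{Pa} applied to averaged Hessians in order to bound the density of a Wasserstein barycenter. The role of convexity with respect to the inverse Hessian goes back to Alvarez, Lasry and Lions \cite{ALL}.

Section 2 fixes notation. In Section 3 we construct the test function and prove the inequality for $G$. In Section 4 we derive the necessary conditions, construct optimal composites and prove the main result.

\section{Notation and assumptions}
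Throughout, $n\ge2$. The eigenvalues of a symmetric matrix are $\lambda_1\le\dots\le\lambda_n$, and $A:B=\tr(A^TB)$. For a unit vector $e$, the number $\langle(\cof W)e,e\rangle$ is the determinant of the quadratic form $W$ restricted to $e^\perp$. Minkowski's determinant inequality on $e^\perp$ therefore has two consequences. The first is that
\begin{equation}\label{super}
\cof(W+P)\ge\cof W+\cof P\qquad\text{for }W,P\ge0.
\end{equation}
The second is that
\begin{equation}\label{convex}
\{R\ge0:\cof R\ge I\}\quad\text{is a convex set.}
\end{equation}

Periodic means $\mathbb Z^n$-periodic unless another lattice is named, and integrals are taken over the unit cube $Q$. A \emph{potential with mean Hessian $T$} is the sum of $\frac12\langle Tx,x\rangle$ and a continuous periodic function. If $T>0$, its Legendre transform is the sum of $\frac12\langle T^{-1}p,p\rangle$ and a continuous $T\mathbb Z^n$-periodic function. We use the standard properties of minors \cite{Da}. They are weakly-$*$ continuous along bounded sequences of gradients, and for a $C^{1,1}$ potential $w$ with mean Hessian $T$,
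\begin{equation}\label{null}
\int\det D^2w=\det T,\qquad \int\cof D^2w:(S+D\varphi)=\cof T:S,
\end{equation}
for every constant matrix $S$ and periodic Lipschitz vector field $\varphi$.

We assume that $\sigma_1,\dots,\sigma_N$ are positive and strictly monotone, in either direction, so that both bounds are treated together. The fractions $m_i$ are positive and sum to one. A \emph{composite} is a measurable partition of $Q$ into sets $\Omega_i$ with $|\Omega_i|=m_i$, extended periodically. We write $\sigma(x)=\sigma_i$ on $\Omega_i$. The effective tensor $\sigma^*$ is defined by $\int\sigma F=t\sigma^*$, where $F$ is the periodic gradient field with mean $tI$, $t\neq0$, for which the rows of $\sigma F$ are divergence free. As usual, the bound is called \emph{attainable} if $\HS I$ is a limit of effective tensors of composites.

Finally, we set
\begin{equation*}
a_i=\frac1{\sigma_i+(n-1)\sigma_1},\qquad b_i=|a_i-a_N|,\qquad \bar a=\sum_i m_ia_i,\qquad \bar b=\sum_i m_ib_i.
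\end{equation*}
Thus $b_1>b_2>\dots>b_N=0$ and $\HS=1/\bar a-(n-1)\sigma_1$. The position of $\bar b$ among the $b_i$ is the same as the position of $\HS$ among the $\sigma_i$. The functions $a(x)$ and $b(x)$ take the values $a_i$ and $b_i$ on $\Omega_i$.

\section{An inequality for the smallest eigenvalue}
This section does not involve composites. In its first two subsections we fix a matrix $S>0$, a number $L>0$, and a continuous periodic field of symmetric matrices $A(x)$ with $0\le A\le I$.

\subsection{Existence of the test function}
Consider the closed sets
\begin{equation*}
\Sigma(x)=\big\{W\ge0:\ \lambda_n(\cof W-A(x))\ge0\ \text{ or }\ \lambda_n(W)\ge L\big\}.
\end{equation*}
By \eqref{super}, $\Sigma(x)$ is stable under the addition of nonnegative matrices. Define
\begin{equation*}
\mathcal F(x,W)=\max\{t\in\R: W-tS\in\Sigma(x)\}.
\end{equation*}
Then $\mathcal F$ is finite and nondecreasing in $W$, and $\mathcal F(x,W+tS)=\mathcal F(x,W)+t$. In particular it is Lipschitz in $W$, uniformly in $x$. If $t>0$ and $A(y)-A(x)\le t^{n-1}\cof S$, then \eqref{super} gives $\Sigma(x)+tS\subset\Sigma(y)$. Hence $\mathcal F$ is continuous.

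Clearly $\mathcal F(x,W)\ge0$ exactly when $W\in\Sigma(x)$. We also have
\begin{equation}\label{supersol}
W>0\ \text{ and }\ \mathcal F(x,W)\le0\quad\Longrightarrow\quad\cof W\le A(x)\ \text{ and }\ W\le LI,
\end{equation}
because, for all small $t>0$, the matrix $W-tS$ is then positive and lies outside $\Sigma(x)$.

\begin{proposition}\label{exist}
For some $c\ge0$ there is a convex potential $w$ with mean Hessian $cS$ which solves $\mathcal F(x,D^2w)=0$ in the viscosity sense.
\end{proposition}

\begin{proof}
We use Perron's method \cite{Is,CIL} and the usual vanishing discount argument \cite{Ev}. No comparison principle is needed. With $K=L/\lambda_n(S)$ we have $-K\le\mathcal F(x,0)\le0$. For $\delta>0$, the constants $-K/\delta$ and $0$ are therefore a subsolution and a supersolution of
\begin{equation*}
\mathcal F(x,D^2u)=\delta u.
\end{equation*}
Let $u_\delta$ be the supremum of all periodic subsolutions with values in $[-K/\delta,0]$. Its upper semicontinuous envelope is again such a subsolution \cite[Lemma 4.2]{CIL}, so it equals $u_\delta$. In particular $D^2u_\delta\ge\delta u_\delta S\ge-KS$ in the viscosity sense, so $u_\delta+\frac K2\langle Sx,x\rangle$ is convex. Being periodic, $u_\delta$ is Lipschitz with a constant independent of $\delta$.

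Where $u_\delta=0$, a test function touching from below has nonpositive Hessian, and the supersolution inequality follows from $\mathcal F(x,0)\le0$. Where $u_\delta<0$, a failure of that inequality would let us raise $u_\delta$ locally within the admissible class \cite[Lemma 4.4]{CIL}. Thus $u_\delta$ is a solution.

Along a sequence $\delta\to0$, the functions $u_\delta-u_\delta(0)$ converge uniformly to some $u$, and $\delta u_\delta$ converges uniformly to a constant $-c\in[-K,0]$. By stability, $\mathcal F(x,D^2u)=-c$. Hence $w=u+\frac c2\langle Sx,x\rangle$ solves the equation. It is convex, since $D^2w\ge0$ in the viscosity sense.
\end{proof}

\subsection{Regularity of the test function}
The equation gives no pointwise upper bound on $D^2w$ where $\det D^2w=0$. Assertion (i) below, which holds there as well, is the heart of the argument.

\begin{proposition}\label{reg}
The potential $w$ is $C^{1,1}$. For almost every $x$, the matrix $W=D^2w(x)$ has the following properties:
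\begin{enumerate}
\item[(i)] $\cof W\le I$;
\item[(ii)] if $\det W>0$, then $\cof W\le A(x)$;
\item[(iii)] if $\lambda_n(W)<L$, then $\lambda_n(\cof W-A(x))\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
A viscosity solution satisfies its equation at every point where it has a second order expansion. So (ii) and (iii) follow from Alexandrov's theorem, \eqref{supersol} and the definition of $\Sigma(x)$. If $c=0$, then $w$ is convex and periodic, hence constant, and there is nothing more to prove. Assume $c>0$, and let $w^*$ be the Legendre transform of $w$.

Let $p$ be a point where $w^*$ has a second order expansion, with gradient $x$ and Hessian $R\ge0$. For $\epsilon>0$, a quadratic polynomial $q$ with Hessian $R+\epsilon I$ touches $w^*$ from above near $p$. For $y$ near $x$, the supremum defining $q^*(y)$ is attained near $p$. Therefore $q^*(y)\le w(y)$, with equality at $y=x$. Since $w$ is a supersolution, \eqref{supersol} applies to $D^2q^*=(R+\epsilon I)^{-1}$. Using $A\le I$ and letting $\epsilon\to0$, we find that $R$ belongs to
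\begin{equation*}
\mathcal C=\{R: R\ge L^{-1}I,\ \cof R\ge I\}.
\end{equation*}

By \eqref{super} and \eqref{convex}, the closed set $\mathcal C$ is convex and stable under the addition of nonnegative matrices. We have shown that the absolutely continuous part of the measure $D^2w^*$ has its density in $\mathcal C$, and the singular part is nonnegative. Consequently $D^2(w^**\rho_\epsilon)\in\mathcal C$ everywhere, where $\rho_\epsilon$ is a standard even mollifier.

The Legendre transform $w_\epsilon$ of $w^**\rho_\epsilon$ is then smooth, and
\begin{equation*}
0\le D^2w_\epsilon\le LI,\qquad \cof D^2w_\epsilon\le I.
\end{equation*}
As $\epsilon\to0$, we have $w^**\rho_\epsilon\to w^*$ uniformly, and so $w_\epsilon\to w$ uniformly. Thus $w$ is $C^{1,1}$, and (i) follows from the weak-$*$ continuity of minors.
\end{proof}

\subsection{Proof of the inequality}
Recall the continuous function $G$ defined in \eqref{G}.

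\begin{theorem}\label{qc}
For every symmetric matrix $S$ and every periodic Lipschitz vector field $\varphi$,
\begin{equation*}
\int G\Big(S+\frac{D\varphi+D\varphi^T}{2}\Big)\le G(S).
\end{equation*}
In particular, $\int G(D^2u)\le G(S)$ for every $C^{1,1}$ potential $u$ with mean Hessian $S$.
\end{theorem}

\begin{proof}
After mollifying, we may assume that $M(x)=S+\frac12(D\varphi+D\varphi^T)$ is continuous. If $G(S)=\lambda_1(S)$, the claim follows from Jensen's inequality, because $G\le\lambda_1$ and $\lambda_1$ is concave. Otherwise $S>0$ and $G(S)=\det S$. Let $M^+$ be the positive part of $M$, and put
\begin{equation*}
A=\frac{\cof M^+}{\max\{1,\lambda_n(\cof M^+)\}}.
\end{equation*}
Fix $L>0$, take $w$ and $c$ from Proposition \ref{exist}, and write
\begin{equation*}
W=D^2w,\qquad f=\cof W:M-(n-1)\det W.
\end{equation*}
By \eqref{null},
\begin{equation}\label{intf}
\int f=\big(nc^{n-1}-(n-1)c^n\big)\det S\le\det S.
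\end{equation}
We claim that $f\ge G(M)$ almost everywhere on $\{\lambda_n(W)<L\}$.

Suppose first that $\lambda_1(M)\le0$. Then $A$ is singular, so Proposition \ref{reg}(ii) forces $\det W=0$. The matrix $\cof W$ is therefore nonnegative and has rank at most one. By (i), its trace is at most one. Hence
\begin{equation*}
f=\cof W:M\ge\lambda_1(M)\tr\cof W\ge\lambda_1(M)=G(M).
\end{equation*}

Suppose next that $M>0$. Since $\lambda_n(\cof M)=\det M/\lambda_1(M)$, we have $A=\kappa\cof M$ and $G(M)=\kappa\det M$ for the same $\kappa\in(0,1]$. Let $u_1\le\dots\le u_n$ be the eigenvalues of $U=M^{-1/2}WM^{-1/2}$. Then
\begin{equation*}
\cof U=(\cof M)^{-1/2}(\cof W)(\cof M)^{-1/2},
\end{equation*}
and the largest eigenvalue of this matrix is $P=u_2\cdots u_n$. By (iii), $P\ge\kappa$. Moreover
\begin{equation*}
\frac{f}{\det M}=\tr\cof U-(n-1)\det U=P+u_1P\Big(\sum_{j=2}^n\frac1{u_j}-(n-1)\Big).
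\end{equation*}
If $u_1=0$, the last term vanishes. If $u_1>0$, then (ii) gives $P\le\kappa\le1$, and the last term is nonnegative by the inequality between arithmetic and geometric means. In both cases $f\ge\kappa\det M$, which proves the claim.

It remains to remove the exceptional set. By (i), $\det W\le1$, so $f$ is bounded independently of $L$, and $c^n\det S\le1$. Since $W\ge0$,
\begin{equation*}
|\{\lambda_n(W)\ge L\}|\le\frac1L\int\tr W=\frac{c\tr S}{L}.
\end{equation*}
The claim and \eqref{intf} now give $\int G(M)\le\det S+C/L$, with $C$ independent of $L$. We conclude by letting $L\to\infty$.
\end{proof}

\section{Multiphase composites}

\subsection{Reduction to convex potentials}
To each composite we associate the potential $u$ with mean Hessian $\bar bI$ which solves $\Delta u=nb(x)$. By the Calder\'on--Zygmund inequality, $D^2u$ is bounded in $L^p(Q)$ for each $p<\infty$, uniformly over all composites. Define the \emph{defect} of the composite by
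\begin{equation*}
\mathcal D=\int_{Q\setminus\Omega_1}|D^2u-bI|^2.
\end{equation*}
The next lemma is a quantitative form of the attainment condition in \cite{L1}.

\begin{lemma}\label{defect}
The bound is attainable if and only if there is a sequence of composites with $\mathcal D\to0$.
\end{lemma}

\begin{proof}
Put $M=a_NI\pm D^2u$, with the sign for which $a=a_N\pm b$. Then $M$ is a Hessian with mean $\bar aI$ and trace $na$, and $|M-aI|=|D^2u-bI|$. The definition of $a$ gives $\sigma M=J+R$, where
\begin{equation*}
J=I+\sigma_1\big(M-(\tr M)I\big),\qquad R=(\sigma-\sigma_1)(M-aI).
\end{equation*}
The field $J$ is divergence free, with mean $\bar a\HS I$. Write the equilibrium field with mean $\bar aI$ as $M+D\varphi$, with $\varphi$ periodic. Then $Y=\sigma D\varphi+R$ is divergence free, with mean $\bar a(\sigma^*-\HS I)$. Testing $Y$ against $D\varphi$ and using the Cauchy--Schwarz inequality, we get
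\begin{equation}\label{corr}
\int\sigma|D\varphi|^2=-\int R:D\varphi\le\int\frac{|R|^2}{\sigma}.
\end{equation}
It follows that $|\sigma^*-\HS I|\le C\mathcal D^{1/2}$.

Next we test $Y$ against $M$. Since $\tr R=0$ and $\int\sigma D\varphi:M=\int D\varphi:R$, this gives
\begin{equation*}
\bar a^2\tr(\sigma^*-\HS I)=\int(\sigma-\sigma_1)|M-aI|^2-\int\sigma|D\varphi|^2.
\end{equation*}
If $\sigma\le\sigma_1$, both terms on the right are nonpositive. If $\sigma\ge\sigma_1$, then \eqref{corr} shows that the right side is at least $\int\frac{\sigma_1}{\sigma}(\sigma-\sigma_1)|M-aI|^2$. In either case $\mathcal D\le C|\sigma^*-\HS I|$.
\end{proof}

For an exactly optimal composite, the convexity of $u$ is Liu's restriction on the optimal field \cite{L1,L2}. We need a version for sequences of arbitrary measurable partitions.

\begin{lemma}\label{convexify}
Let $u_k$ be the potentials of a sequence of composites with $\mathcal D\to0$. Then there are strongly convex $C^{1,1}$ potentials $w_k$, with mean Hessians $\bar b_kI\to\bar bI$, such that $D^2w_k-D^2u_k\to0$ in measure.
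\end{lemma}

\begin{proof}
Fix $\delta>0$. Let $v_k=u_k+\frac\delta2|x|^2$, and let $z_k$ be its convex envelope, which is a potential with the same mean Hessian. Each $x$ is a convex combination $\sum_jt_jx_j$ such that $z_k(x)=\sum_jt_jv_k(x_j)$. Then $z_k(x+h)\le\sum_jt_jv_k(x_j+h)$ for every $h$. Averaging over spheres and using $\Delta v_k\le n(b_1+\delta)$, we obtain $\Delta z_k\le n(b_1+\delta)$. As $z_k$ is convex, it is $C^{1,1}$.

Let $X_k=D^2(v_k-z_k)$ and $K=2n(b_1+\delta)/\delta$, and consider the closed cone
\begin{equation*}
\mathcal K=\{X:\lambda_n(X)\ge0,\ \lambda_1(X)\ge-K\lambda_n(X)\}.
\end{equation*}
Almost everywhere on $\{z_k=v_k\}$ we have $X_k=0$. On $\Omega_1$ we have $\tr X_k\ge0$, and so $X_k\in\mathcal K$. Through each remaining point passes a segment on which $z_k$ is affine, so $D^2z_k$ is singular there. If moreover $|D^2u_k-bI|\le\delta/2$ at such a point, then $\lambda_n(X_k)\ge\delta/2$ and $\lambda_1(X_k)\ge-n(b_1+\delta)$. Thus $X_k\in\mathcal K$ outside a set whose measure tends to zero. Any weak limit $\nu$ of the distributions of the $X_k$ is therefore a probability measure on $\mathcal K$.

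Let $\det_+X$ equal $\det X$ if $X\ge0$, and $0$ otherwise. \v{S}ver\'ak \cite{Sv2} proved that this continuous function is quasiconvex along Hessians. That is, $\int\det_+D^2h\ge\det_+T$ for every smooth potential $h$ with mean Hessian $T$. By mollification the same holds for $h\in W^{2,n}_{\mathrm{loc}}$. Hence $\int\det_+(I-X_k/t)\ge1$ for every $t>0$. The $X_k$ are bounded in $L^{n+1}$, so in the limit
\begin{equation*}
\int{\det}_+(I-X/t)\,d\nu(X)\ge1.
\end{equation*}
On $\mathcal K$ the integrand is at most $(1+K)^n$, and it vanishes unless $-KtI\le X\le tI$. Letting $t\to0$ gives $\nu(\{0\})=1$. So $X_k\to0$ in measure for each fixed $\delta$. Now let $\delta=\delta_k$ tend to zero slowly enough that this remains true, and take $w_k=z_k+\frac{\delta_k}2|x|^2$.
\end{proof}

\subsection{Necessary conditions}
In this subsection $n$ and $N$ are arbitrary. For $0<s<t$, define
\begin{equation*}
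g_{s,t}(y)=\begin{cases}s+\dfrac{(y-s)^n}{(t-s)^{n-1}}&\text{if }s\le y\le t,\\ y&\text{otherwise.}\end{cases}
\end{equation*}

\begin{proposition}\label{nec}
If the bound is attainable, then for all $0<s<t$,
\begin{align}
\sum_{i=2}^{N-1}m_i\,g_{s,t}(b_i)&\le g_{s,t}(\bar b),\label{n1}\\
\sum_{i=2}^{N-1}m_i\,b_i^n\,g_{s,t}(1/b_i)&\le\bar b^{\,n}g_{s,t}(1/\bar b),\label{n2}\\
\sum_{i=2}^{N-1}m_i\,b_i^n&\le\bar b^{\,n}.\label{n3}
\end{align}
\end{proposition}

The last of these inequalities is Liu's determinant condition.

\begin{proof}
Let $\Gamma(M)=s+(t-s)G\big(\frac{M-sI}{t-s}\big)$. This function is continuous, it is nonnegative on nonnegative matrices, and $\Gamma(yI)=g_{s,t}(y)$. Take $w_k$ from Lemmas \ref{defect} and \ref{convexify}. By Theorem \ref{qc},
\begin{equation*}
\int\Gamma(D^2w_k)\le g_{s,t}(\bar b_k).
\end{equation*}
The map $Dw_k$ is bi-Lipschitz. Hence $w_k^*$ is $C^{1,1}$, and its Hessian is $\bar b_k\mathbb Z^n$-periodic with mean $I/\bar b_k$. After a dilation, Theorem \ref{qc} applies to $w_k^*$ as well. The change of variables $p=Dw_k(x)$ turns the resulting inequality into
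\begin{equation*}
\int\Gamma\big((D^2w_k)^{-1}\big)\det D^2w_k\le\bar b_k^{\,n}\,g_{s,t}(1/\bar b_k).
\end{equation*}
Finally, $\int\det D^2w_k=\bar b_k^{\,n}$.

All three integrands are nonnegative, and they are continuous functions of $D^2w_k$ near each $b_iI$ with $b_i>0$. For $2\le i\le N-1$, the matrix $D^2w_k$ is within $o(1)$ of $b_iI$ on a subset of the $i$-th phase of measure $m_i-o(1)$. We discard the rest of the cube and let $k\to\infty$.
\end{proof}

\subsection{Construction of optimal composites}
From now on $n=3$ and $N=4$. We work with finitely supported probability measures on diagonal matrices. To \emph{split} a portion of an atom is to replace it by two atoms which have the same total mass and barycenter, and which differ in only one diagonal entry. A \emph{laminate} is a measure obtained from the unit mass at $\bar bI$ by finitely many splittings. Write $\Pi=\{\Lambda:\tr\Lambda=3b_1\}$.

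One operation will be used repeatedly. Let $y<b_1$, and let $\Lambda\ge yI$ be diagonal with $\tr\Lambda\le3b_1$. Split the first entry between $y$ and the value which puts the matrix on $\Pi$. Repeat this with the second and third entries of the atom which is not on $\Pi$. We call this \emph{coating to $y$}. All of the mass ends at $yI$ or on $\Pi$. Since the mean trace is preserved, the proportion at $yI$ is
\begin{equation}\label{coat}
\frac{3b_1-\tr\Lambda}{3b_1-3y}.
\end{equation}

\begin{lemma}\label{lam}
Suppose that a laminate is supported on $\{b_2I,b_3I,0\}\cup\Pi$ and gives mass at least $m_i$ to $b_iI$, for $i=2,3$. Then the bound is attainable.
\end{lemma}

\begin{proof}
By coating any surplus to $0$, we may assume that the masses at $b_2I$ and $b_3I$ are exactly $m_2$ and $m_3$. The mean trace is $3\bar b$, so $\Pi$ then has mass $m_1$, and $0$ has mass $m_4$.

It is standard that a laminate is the limiting distribution of the uniformly bounded Hessians of smooth potentials $h_k$ with mean Hessian $\bar bI$. Indeed, a splitting in the $j$-th entry is realized by adding $\epsilon^2\zeta(x)\psi(x_j/\epsilon)$. Here $\zeta$ is a cutoff approximating the indicator of the region to be split, $\psi$ is periodic with $\psi''$ distributed approximately like the two increments, and $1/\epsilon$ is a large integer. The Hessian changes by $\zeta\,\psi''(x_j/\epsilon)\,e_j\otimes e_j+O(\epsilon)$.

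Assign each point to a phase according to the atom nearest to $D^2h_k$, with atoms on $\Pi$ counted as the first phase. Correct the volume fractions on sets of measure $o(1)$. Then $\Delta h_k-3b\to0$ in $L^2(Q)$, and $\int_{Q\setminus\Omega_1}|D^2h_k-bI|^2\to0$. The potential $u_k$ of this composite satisfies
\begin{equation*}
\|D^2(u_k-h_k)\|_{L^2}=\|\Delta(u_k-h_k)\|_{L^2}\to0.
\end{equation*}
Hence $\mathcal D\to0$, and Lemma \ref{defect} applies.
\end{proof}

\subsection{Attainability with four phases}
When $b_3<\bar b<b_2$, set
\begin{equation*}
r=\frac{b_3}{b_2},\qquad\theta=\frac{\bar b-b_3}{b_2-b_3},\qquad\pi_j=\binom3j\theta^{3-j}(1-\theta)^j.
\end{equation*}
Let $\mathcal P(r,\theta)$ be the polygon of all $(y,z)\in[0,\infty)^2$ such that
\begin{equation*}\tag{$H_k$}
y+r^kz\le\sum_{j=0}^3\pi_j\,r^{\min\{j,k\}}
\end{equation*}
for $k=0,1,2,3$. Note that the number $\eta$ in \eqref{eta} equals $(b_2-b_3)/(b_1-b_3)$.

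The first two parts of the next theorem are included to cover all data. Part (a) is due to Milton \cite{Mi}, and the condition in (b) is Liu's. The product laminates used below are of the type found in \cite{GS,ACN,L2}.

\begin{theorem}\label{main}
Let $n=3$ and $N=4$.
\begin{enumerate}
\item[(a)] If $\bar b\ge b_2$, the bound is attainable.
\item[(b)] If $\bar b\le b_3$, the bound is attainable if and only if $m_2b_2^3+m_3b_3^3\le\bar b^{\,3}$.
\item[(c)] If $b_3<\bar b<b_2$, then
\begin{equation*}
\Big(m_2,\frac{m_3}{1-\eta}\Big)\in\mathcal P(r,\theta)\ \Longrightarrow\ \text{the bound is attainable}\ \Longrightarrow\ (m_2,m_3)\in\mathcal P(r,\theta).
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{proof}
(a) For $i=2,3,4$, coat a portion $m_i(b_1-b_i)/(b_1-\bar b)$ of the mass at $\bar bI$ to $b_i$. These portions sum to one. By \eqref{coat}, the mass at $b_iI$ is $m_i$, and Lemma \ref{lam} applies.

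(b) Necessity is \eqref{n3}. For sufficiency, take for $i=2,3$ a portion $m_i(b_i/\bar b)^3$ of the mass at $\bar bI$, and split each of its entries between $0$ and $b_i$. This puts mass $m_i$ at $b_iI$. Coat everything else to $0$.

(c) Suppose the bound is attainable. We check the four inequalities at $(m_2,m_3)$. The inequality $(H_0)$ says only that $m_2+m_3\le1$. Since
\begin{equation*}
\sum_j\pi_jr^j=\big(\theta+(1-\theta)r\big)^3=(\bar b/b_2)^3,
\end{equation*}
$(H_3)$ is \eqref{n3}. Taking $(s,t)=(b_3,b_2)$ in \eqref{n1} and dividing by $b_2$ gives
\begin{equation*}
m_2+rm_3\le r+(1-r)\theta^3,
\end{equation*}
which is $(H_1)$. Now take $(s,t)=(1/b_2,1/b_3)$ in \eqref{n2}. Here $(1/\bar b-s)/(t-s)=(1-\theta)b_3/\bar b$, and after dividing by $b_2^2$ we get
\begin{equation*}
m_2+r^2m_3\le(\bar b/b_2)^3+(r^2-r^3)(1-\theta)^3,
\end{equation*}
which is $(H_2)$.

For the other implication, split each entry of $\bar bI$ between $b_3$ and $b_2$. The atoms with exactly $j$ entries equal to $b_3$ have total mass $\pi_j$. Any portion of such an atom may be treated in one of two ways.
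\begin{enumerate}
\item[1.] Split each of its $j$ lower entries between $0$ and $b_2$. A proportion $r^j$ arrives at $b_2I$, and we coat the rest to $0$.
\item[2.] Coat it to $b_3$. By \eqref{coat}, a proportion at least $(b_1-b_2)/(b_1-b_3)=1-\eta$ arrives at $b_3I$.
\end{enumerate}
Consider the points
\begin{equation*}
V_k=\Big(\sum_{j\le k}\pi_jr^j,\ \sum_{j>k}\pi_j\Big),\qquad k=-1,0,1,2,3.
\end{equation*}
Equality holds in $(H_k)$ along the segment $[V_{k-1},V_k]$. Use the first treatment for $j<k$, the second for $j>k$, and a mixture of the two for $j=k$. For any $(y,z)$ on this segment, we obtain a laminate with mass $y$ at $b_2I$ and mass at least $(1-\eta)z$ at $b_3I$.

Assume that $(m_2,m_3/(1-\eta))\in\mathcal P(r,\theta)$. By $(H_3)$, the number $m_2$ lies between the first coordinates of $V_{-1}$ and $V_3$. So some segment $[V_{k-1},V_k]$ contains a point $(m_2,z)$, and $(H_k)$ gives $(1-\eta)z\ge m_3$. Lemma \ref{lam} completes the proof.
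\end{proof}

The two conditions in (c) merge as $\eta\to0$, which gives the following.

\begin{corollary}\label{limit}
Consider a sequence of data with $\eta\to0$. This is the case, for instance, if $\sigma_2,\sigma_3,\sigma_4$ are fixed and $\sigma_1$ tends to $0$ or to $\infty$. Suppose that $r$, $\theta$, $m_2$ and $m_3$ converge, and that the limits satisfy $0<r,\theta<1$ and $m_2+m_3<1$. If the limits satisfy
\begin{align*}
m_2+rm_3&<r+(1-r)\theta^3,\\
m_2+r^2m_3&<\big(\theta+(1-\theta)r\big)^3+(r^2-r^3)(1-\theta)^3,\\
m_2+r^3m_3&<\big(\theta+(1-\theta)r\big)^3,
\end{align*}
then the bound is attainable for all but finitely many terms of the sequence. If one of these inequalities is strictly reversed, it is attainable for at most finitely many terms.
\end{corollary}

\begin{proof}
Both sides of each $(H_k)$ are continuous in $(r,\theta,y,z)$, so this follows from Theorem \ref{main}(c).
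\end{proof}

Neither of the two new inequalities can be omitted. For $r=\theta=\frac12$, the right hand sides above are $\frac9{16}$, $\frac7{16}$ and $\frac{27}{64}$. The fractions $(m_2,m_3)=(\frac14,\frac23)$ violate only the first inequality, and $(m_2,m_3)=(\frac38,\frac13)$ violate only the second. In both cases the determinant condition holds strictly, but the bound is not attainable.

\end{document}
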